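# Constant-Overhead Encoding Against Always-On Couplings of Unlimited Range

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a 1-D spin-1/2 chain whose Ising couplings are always on and may decay only as a power of distance. We construct a block code that stores $n$ logical qubits in $(1+\delta)n$ spins, up to one extra block, for any $\delta>0$. Idle blocks need no control. A circuit of $G$ neighboring-qubit gates runs with total error $\varepsilon$ in time polylogarithmic in $nG/\varepsilon$ per gate, using only single-spin fields of fixed strength. For power-law couplings the gates are applied one at a time; for exponentially decaying couplings a whole layer takes polylogarithmic time. We also prove that some encoding is necessary. On a long unencoded chain with couplings $r^{-\alpha}$, $\alpha>2$, bounded controls acting for time $T$ leave an error of at least an inverse power of $T$, even when the target is the identity.

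## I. Introduction

In many qubit arrays the couplings cannot be switched off. Interaction-free subspaces [1] and barrier spins [2] remove the effect of a permanent nearest-neighbor coupling. Hu, Zhou and Guo [3] showed that the neglected longer couplings cause a deviation that grows with the number of qubits. They canceled the next-nearest-neighbor term with four spins per logical qubit, and proposed $m$ frozen "blockade" spins between qubits to cancel couplings up to range $m$. The code rate is then $1/(m+2)$, and their estimate of the remaining error per unit time is $O(nJ_{m+1})$. To reach error $\varepsilon$, this requires $m$ to grow as $\log(n/\varepsilon)$ for exponential decay and as a power of $n/\varepsilon$ for power-law decay.

Other methods have their own costs:

- Refocusing with ideal pulses needs a cycle that grows with the chromatic number of the coupling graph [4,5], which is $n$ when all pairs interact.
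- Versions with finite pulses cancel the coupling to a given perturbative order [6,7].
- Logical spins with adjustable effective couplings use a group of spins for each qubit [8].
- Computation with a fixed Ising Hamiltonian and a single global field has polynomial overhead [9].
- Fault tolerance handles long-range terms if they are weak on the scale of a gate and fresh ancillas are supplied [10].

To our knowledge, no earlier scheme combines constant spatial overhead with polylogarithmic gate time in the presence of a power-law tail. Here we obtain both, with a code rate arbitrarily close to one. We also show that rate exactly one is impossible at this speed.

Section II gives the model and the lower bound for an unencoded chain. Section III contains the code and its gates, which form the main result. Section IV discusses physical systems. The appendices prove the lower bound and construct the pulses.

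## II. Influence of a power-law tail on an unencoded chain

Consider $N$ spins with Pauli operators $X_i,Y_i,Z_i$ and Hamiltonian

$$H(t)=H_0+\sum_i\big[B_i^x(t)X_i+B_i^z(t)Z_i\big]+\sum_i g_i(t)\,(X_iX_{i+1}+Y_iY_{i+1}),$$

$$H_0=\sum_{i<j}J_{j-i}Z_iZ_j .\tag{1}$$

This is the model of Ref. [3] with all ranges retained. The $J_r$ are fixed and known, while $B^x_i,B^z_i,g_i$ are controls. We set $\hbar=1$ and use the operator norm.

Reference [3] estimates the error made by ignoring the long couplings. We first show that bounded control cannot remove this error quickly, however it is designed. Say that a unitary $W$ has *range* $b$ if $WX_iW^\dagger$ is supported on $[i-b,i+b]$ for every $i$. Examples are the identity, a nearest-neighbor circuit of depth $b$, and a product of unitaries on blocks of length $b$.

**Theorem 1.** *Let $J_r=Jr^{-\alpha}$ with $J\neq0$ and $\alpha>2$, and let all controls be bounded by a fixed $\Omega$. There is a constant $C=C(\alpha,J,\Omega)$ with the following property. If $b,T\ge1$ and $N\ge(CbT)^C$, then every propagator $U$ generated by (1) in time $T$ and every $W$ of range $b$ satisfy*

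$$\min_\varphi\|U-e^{i\varphi}W\|\ge (CbT)^{-C}.\tag{2}$$

The proof is in Appendix A. Thus error $\varepsilon$ requires $bT$ to be at least a fixed power of $\min(N,1/\varepsilon)$.

The reason is that two distant spins decouple only if their time dependences are orthogonal, and bounded controls produce few orthogonal functions in a short time. This idea underlies the bounds of Janzing, Wocjan and Beth [11] and of Zeng and Deng [12], which concern first-order cancellation by single-qubit control. Theorem 1 concerns the exact evolution. It therefore also covers protocols that use the strong short-range couplings or the exchange terms to cancel the tail.

## III. Using block encoding to suppress couplings of all ranges

We now assume that $J_1\ne0$ and that, beyond some fixed range $r_0$,

$$J_r=j(r),\qquad j\text{ analytic for }\operatorname{Re}z>0,\qquad |j(z)|\le J(\operatorname{Re}z)^{-\alpha},\qquad\alpha>1.\tag{3}$$

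This includes arbitrary finite-range couplings, exponentials, power laws and their sums. The Ising field on any spin is at most $\Lambda=2\sum_r|J_r|$. We switch off the exchange, $g_i=0$, and require

$$|B_i^x|\le\Omega,\qquad |B_i^z|\le2\Lambda,$$

where $\Omega>0$ is fixed and may be small. Constants below may depend on the couplings and on $\Omega$.

Divide the chain into blocks, and let $E_a$ be the part of $H_0$ inside block $a$. A *frame* is a product $\prod_a e^{-i\theta_aE_a}$ with known $\theta_a$. As with the Larmor phase of an ordinary qubit, we keep track of the frame and undo it when a block is next used. It does not affect readout in the $Z$ basis.

**Theorem 2.** *There are constants $K_0,p$ such that, for $0<\delta\le1/2$ and every integer $K\ge K_0+\log_2(1/\delta)$, there is a code with $k\ge(1-\delta)L$ logical qubits in each block of $L=O(K^{10}\delta^{-7})$ spins. On a chain of $N$ spins it has the following properties, up to a frame and a global phase.*

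*(a) With all controls off, every encoded state is preserved for time $t$ with error at most $tNL2^{-K}$.*

*(b) Any two-qubit gate on logical qubits in the same or adjacent blocks can be performed in time $L^p$ with error at most $NL^p2^{-K}$. Only those blocks are driven.*

*(c) If $J_r$ decays exponentially, the bounds in (b) hold for a whole layer of disjoint gates of this kind.*

Taking $K=O(\log(nG/\delta\varepsilon))$ gives the following consequence.

**Corollary.** *Any circuit of $G$ neighboring-qubit gates on $n$ qubits runs with error $\varepsilon$ on at most $n/(1-\delta)+L$ spins, in time $G\cdot\mathrm{poly}\big(\delta^{-1}\log(nG/\varepsilon)\big)$.*

These operations have polylogarithmic range and duration. By Theorem 1, they could not reach this accuracy on an unencoded chain with $\alpha>2$.

The idea is that a block acts on the outside only through a short list of moments. We make these moments independent of the data, using a small fraction of the spins and a small circuit. A gate then decodes two blocks, acts, and encodes them again.

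### (1) Screening a block

A block consists of a core of $M$ spins, with a guard of $w$ spins in state $|0\rangle$ on each side:

$$M=\lceil C_1K^{10}\delta^{-7}\rceil,\qquad w=\lceil\delta M/8\rceil,\qquad L=M+2w.$$

The absolute constant $C_1$ is chosen in part (2), and $K_0$ is then taken large enough. A basis state of the core is a word $x\in\{0,1\}^M$, with $Z_i$ eigenvalues $z_i=1-2x_i$.

As in the multipole method [13], cut the core into $q=O(1/\delta)$ segments of at most $w/2$ sites. If site $i$ lies in a segment $I$ with center $c_I$, put $u_i=2(i-c_I)/w$, so that $|u_i|\le1/2$.

Define an integer vector $v_i$ with coordinates $(I,l)$, $0\le l<K$. The coordinate $(I,l)$ is the integer nearest to $2^Ku_i^l$ if $i\in I$, and zero otherwise. The *signature* of a word is

$$\Sigma(x)=\sum_i x_iv_i .$$

It has $qK$ coordinates, each of modulus at most $M2^K$. Since $\log_2M\le18K$, there are at most $2^s$ signatures, where $s$ is an integer with

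$$s\le C_0K^2/\delta\tag{4}$$

and $C_0$ is absolute.

**Lemma 1.** *If $\Sigma(x)=\Sigma(x')$, then*

$$\sum_{y\notin\mathrm{block}}\Big|\sum_{i\in\mathrm{core}}(z_i-z_i')J_{|y-i|}\Big|\le\eta,\qquad\eta=O(MK2^{-K}).\tag{5}$$

*Proof.* Fix $y$ and $I$, and let $d=|y-c_I|\ge w\ge r_0$. On the disk of radius $d/2$ about $d$, we have $|j|\le A_d:=J(d/2)^{-\alpha}$. Cauchy's estimate gives, for $i\in I$,

$$J_{|y-i|}=\sum_{l\ge0}\gamma_lu_i^l,\qquad|\gamma_l|\le A_d(w/d)^l\le A_d .$$

Drop the terms with $l\ge K$, and replace each remaining $u_i^l$ by $2^{-K}v_i(I,l)$. This changes the sum by at most $(K+2)2^{-K}A_d$. After the replacement, the contributions of $x$ and $x'$ cancel. Summing the errors over $i$ and $y$ proves (5), because $\alpha>1$. ∎

Exchanging two words of equal signature therefore changes the interaction of the block with its surroundings by at most $\eta$. This holds *whatever the state of the other spins*, so an idle block remains protected while its neighbors are driven.

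### (2) Encoding at high rate

Counting shows that some signature is shared by $2^{M-s}$ words. Fast gates also require a small encoding circuit.

Words with prescribed moments are known as spectral-null codes [14], whose standard encoders are designed for a fixed number of moments. Here that number grows as a power of the block length. We combine balancing by masks [15] with the spanning property of dissociated sets [16].

**Lemma 2.** *For $C_1$ large enough, there is an injection of $\{0,1\}^k$, $k\ge(1-\delta)L$, into words of a single signature. A reversible circuit of $\mathrm{poly}(L)$ gates computes it in place, borrowing $O(\log L)$ guard spins and returning them to $|0\rangle$.*

*Proof.* Call a set $S$ of sites *dissociated* if all subset sums of the vectors $v_i$, $i\in S$, are distinct. By (4), $|S|\le s$.

Suppose that $S$ is a maximal dissociated subset of a set $V$, and let $i\in V\setminus S$. Then $S\cup\{i\}$ has two different disjoint subsets with equal sums, and one of them contains $i$. Hence

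$$v_i=\sum_{j\in S}\epsilon_jv_j,\qquad\epsilon_j\in\{0,\pm1\}.\tag{6}$$

*Layout.* Put $\nu=\lceil\log_2M\rceil$ and $m=\lceil\sqrt{sM}\rceil+\nu$. Remove from the core, one after another, sets

$$S_1,\ S_2,\ \dots,\ S_{2ms},\ S_*,$$

each a maximal dissociated subset of the sites still remaining. Of the sites left over, use $\nu$ as an index register and the other $k$ as data sites.

The number of non-data sites is at most

$$(2ms+1)s+\nu=O(s^{5/2}M^{1/2})=O(\delta M/\sqrt{C_1}),$$

with absolute implied constants. Choose $C_1$ so that this is at most $\delta M/2$. Since $L\le(1+\delta/2)M$, we get $k\ge(1-\delta)L$.

*Switches.* Each $j\in S_*$ was still present when $S_t$ was chosen. By (6), $S_t$ therefore supports two bit patterns, "off" and "on", whose signatures differ by exactly $v_j$. Allot $2m$ of the sets $S_t$ to each $j\in S_*$ as switches of this kind. Fix all bits of $S_*$, and of any unused $S_t$, to zero.

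Applying (6) to $S_*$, write $v_i=\sum_{j\in S_*}C_{ji}v_j$ with $C_{ji}\in\{0,\pm1\}$ for every data or index site $i$. These sites contribute $\sum_jc_jv_j$ to the signature, where

$$c_j=\sum_{i\in\mathrm{data}\,\cup\,\mathrm{index}}C_{ji}x_i .$$

The switches can compensate this contribution if each $c_j$ stays in a fixed interval of length $2m$.

*Masks.* Label the data sites by distinct $\nu$-bit strings. Given data $y$ and a mask $\mu\in\{0,1\}^\nu$, put $x_i=y_i\oplus(\mu\cdot i)$ and

$$\Delta_j(\mu)=\sum_{i\in\mathrm{data}}C_{ji}(-1)^{x_i}.$$

Orthogonality of the characters $(-1)^{\mu\cdot i}$ gives

$$2^{-\nu}\sum_\mu\sum_{j\in S_*}\Delta_j(\mu)^2=\sum_{j\in S_*}\sum_{i\in\mathrm{data}}C_{ji}^2\le sM .$$

Some mask is therefore *good*, meaning that $|\Delta_j|\le\sqrt{sM}$ for all $j$. Apply the first good mask and store it in the index register.

Let $c_j^0=\lfloor\frac12\sum_{i\in\mathrm{data}}C_{ji}\rfloor$. Then

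$$|c_j-c_j^0|\le\tfrac12\sqrt{sM}+\tfrac12+\nu\le m.$$

Turn on the first $m+c_j^0-c_j$ switches allotted to $j$. The total signature is now

$$\sum_{j\in S_*}(m+c_j^0)v_j+\Sigma(\text{all switches off}),$$

which does not depend on $y$. The data are recovered by reading $\mu$ and removing the mask.

*Circuit.* Whether a mask is good can be computed, and uncomputed, with counters of $O(\log M)$ bits. Run through the $2^\nu\le2M$ masks while counting the good ones. Add a mask to the index register if it is good and the count is still zero. A second pass erases the count.

Next apply the stored mask with CNOT gates. Finally, for each $j$, compute $c_j$, write the switch patterns conditioned on its value, and uncompute it. All of this takes $\mathrm{poly}(M)$ NOT, CNOT and Toffoli gates. ∎

The code is the span of the words in Lemma 2. It depends only on $K$ and $\delta$, and not on the couplings. The encoding of $|0\cdots0\rangle$ is a product of $Z$ eigenstates.

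### (3) Gates inside a driven region

The driven spins still interact strongly with one another. We control them with pulses that do not depend on the local Ising field. The next lemma is proved in Appendix B by composite-pulse methods.

**Lemma 3.** *For each $\theta$ there are controls within the stated bounds, of duration $O(K^5)$, for which $(h+B^z)Z+B^xX$ generates $e^{-i\theta X}$ with error at most $2^{-K}$ for all $|h|\le\Lambda$, up to a phase independent of $h$.*

Let $\mathcal A$ be a region of at most $2L$ consecutive spins, with Hamiltonian

$$H_{\mathcal A}=\sum_{i<j}J_{j-i}Z_iZ_j+\sum_ih_i^0Z_i .\tag{7}$$

Here $h_i^0$ is the field of a fixed, known configuration outside $\mathcal A$.

**Lemma 4.** *Under (7), any single-spin gate, or a controlled-$Z$ gate on two neighbors, can be performed in time $\mathrm{poly}(L)$ with error $\mathrm{poly}(L)2^{-K}$, while the other spins of $\mathcal A$ undergo the identity.*

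*Proof.* Write $H_{\mathcal A}=H^{(i)}+\hat h_iZ_i$, where $H^{(i)}$ and $\hat h_i$ do not involve spin $i$. They commute with each other and with the controls on $i$, and $\|\hat h_i\|\le\Lambda$. A pulse from Lemma 3 on spin $i$, of duration $\tau$, therefore gives

$$e^{-i\tau H^{(i)}}e^{-i\theta X_i}\tag{8}$$

with error $2^{-K}$. We treat (8) as exact and add these errors at the end.

We first realize any diagonal gate

$$\exp\Big(-i\sum_{i<j}a_{ij}J_{j-i}Z_iZ_j-i\sum_i\phi_iZ_i\Big),\qquad|a_{ij}|\le\mathrm{poly}(L),\tag{9}$$

by a variant of refocusing [4]. There is a family $\mathcal S$ of $O(L^2)$ sign vectors $\sigma$ over which every product of one to four distinct coordinates averages to zero [17].

Starting from the all-plus vector, visit each $\sigma\in\mathcal S$ and return to the start. Flip one spin at a time, using (8) with $\theta=\pi/2$, and wait a time $t_\sigma$ at $\sigma$. End with a wait of length $\pi/2\Lambda$.

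Every spin is flipped an even number of times, so the result has the form (9). Its pair coefficients are

$$e_{ij}+\sum_\sigma t_\sigma\sigma_i\sigma_j .$$

The numbers $e_{ij}$ come from the pulses and the final wait. They are known, independent of the $t_\sigma$, and at most $\mathrm{poly}(L)$ in modulus. Choose

$$t_\sigma=\frac1{|\mathcal S|}\Big[T_0+\sum_{i<j}(a_{ij}-e_{ij})\sigma_i\sigma_j\Big],\qquad T_0\ge\sum_{i<j}|a_{ij}-e_{ij}| .$$

These times are nonnegative and sum to $T_0$. By the averaging property of $\mathcal S$, the pair coefficients become exactly $a_{ij}$. The fields $B_i^z$ during the final wait set the $\phi_i$ to any desired values.

Since $J_1\neq0$, the gates (9) include the controlled-$Z$ gate on neighbors. They also include all $Z$ rotations and $e^{+i\tau H^{(i)}}$. Combining the last of these with (8) gives all $X$ rotations. Only $\mathrm{poly}(L)$ pulses are used. ∎

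### (4) Proof of Theorem 2

Fix a reference codeword $x^*$. Consider the subspace in which the driven region $\mathcal A$ is arbitrary and every other block is in the code. It is invariant under the evolution, since $H_0$ is diagonal and the controls act only in $\mathcal A$.

In a basis state of this subspace, replace the idle codewords by $x^*$ one block at a time. By Lemma 1, each replacement changes $H_0$ by the change in $E_a$, up to $\eta$. On this subspace, therefore,

$$H_0=H_{\mathcal A}+\sum_{a\ \mathrm{idle}}E_a+\mathrm{const}+V,\qquad\|V\|\le(N/L)\eta,\tag{10}$$

where $h_i^0$ in (7) is the field of the reference configuration. Dropping $V$ for a time $t$ causes an error of at most $t\|V\|$. Taking $\mathcal A$ empty proves (a).

For (b), let $\mathcal A$ be the one or two blocks concerned, and apply the following circuit:

1. Undo their frames, using $O(L^2)$ two-spin phase gates.
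2. Run the encoders of Lemma 2 backwards.
3. Apply the desired gate to the two data spins.
4. Encode again.

With swaps, this circuit decomposes exactly into $\mathrm{poly}(L)$ gates from Lemma 4. Its duration is bounded independently of the frame angles, since phases are taken modulo $2\pi$. The idle blocks acquire only a new frame. Lemma 4 and (10) give the stated time and error.

For (c), drive several regions at once, with an idle block between any two. The right side of (10) then contains one $H_{\mathcal A}$ for each region. The couplings between different regions add at most $4N\sum_{r>L}|J_r|$ to $\|V\|$, which is below $N2^{-K}$ for exponential decay.

Three rounds of this kind cover all pairs of adjacent blocks. Each region performs its $O(L)$ logical gates in one circuit. Durations are matched by increasing $T_0$. ∎

## IV. Possible physical realizations: Josephson arrays and dipolar chains

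Consider the array of Cooper-pair boxes in Ref. [3], with on-site capacitance $C_s$ and coupling capacitance $\zeta C_s$. Neglecting end corrections, inversion of the tridiagonal capacitance matrix gives

$$J_r=\frac{e^2\lambda^r}{C_s\sqrt{1+4\zeta}},\qquad\lambda+\lambda^{-1}=2+\zeta^{-1},\qquad0<\lambda<1.$$

Condition (3) holds for every fixed $\zeta$, and Theorem 2(c) applies. A circuit of depth $D$ runs in time $D\cdot\mathrm{polylog}(nD/\varepsilon)$ at rate $1-\delta$, whereas the blockade rate falls as $1/\log(nD/\varepsilon)$.

No tunable couplers are needed. We do need the gate voltages, which supply $B^z$. Unlike in Ref. [3], the driven boxes therefore leave the charge degeneracy point.

For dipolar ($\alpha=3$) and van der Waals ($\alpha=6$) Ising chains, both theorems apply. On a long chain, an unencoded operation needs a time polynomial in $1/\varepsilon$, and the blockade scheme needs polynomially many spins per qubit. The block code avoids both costs.

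The result has three limits:

- **It is asymptotic.** The polynomial degrees are high. When only $J_1$ and $J_2$ matter, the exact four-spin scheme of Ref. [3] is far more practical.
- **It needs preprocessing.** A greedy search for the dissociated sets takes $2^{O(K^2/\delta)}$ classical steps. This is quasi-polynomial in $nG/\varepsilon$ for fixed $\delta$, and it is done once for all circuits.
- **It treats only the known couplings.** Decoherence and control noise are not included.

## V. Conclusion

Always-on Ising couplings of unlimited range are compatible with a code rate arbitrarily close to one and a polylogarithmic time per gate. An arbitrarily small fraction of the spins suffices to make the outside field of each block independent of its data. For a power-law tail with $\alpha>2$, this speed cannot be reached without encoding. It remains open whether, for power-law couplings, an entire layer of gates can be performed in polylogarithmic time without fresh ancillas.

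## Appendix A: Lower bound on the deviation of an unencoded chain

Write $O(t)=U(t)^\dagger OU(t)$. The symbol $P$ denotes a bound of the form $C(bT)^C$, which may change from line to line. It never depends on $N$ or on the parameters $\ell,R,m$ introduced below.

*(1) Locality.* For one-site operators of norm one and evolution times at most $T$,

$$\|[O_k(t),O_l]\|\le CT^\kappa(1+|k-l|)^{-\alpha},\qquad\kappa=\frac{\alpha^2}{\alpha-2}.\tag{A1}$$

The same holds if terms are deleted from $H$. This is the bound of Foss-Feig *et al.* [18]. We recall its derivation in a form that covers time-dependent controls.

Split $H$ at the range $\chi=\lceil T^{2/(\alpha-2)}\rceil$, and group the sites into cells of length $\rho$, a large constant times $\chi T$. By the finite-range Lieb–Robinson bound, a one-site operator evolved with the short-range part is a sum over $u\ge1$ of terms of norm $O(e^{-u})$, supported within $u$ cells of its origin.

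The couplings longer than $\chi$ between two cells at distance $d$ add up to $O(\lambda(1+d)^{-\alpha})$, where $\lambda=\rho\chi^{1-\alpha}$. Convolution with the exponential tails preserves this estimate. In the interaction picture, it therefore bounds the total norm of the long-range terms whose support contains two given cells.

For such an interaction, commutators of cell operators at distance $d$ are $O(e^{C\lambda T}(1+d)^{-\alpha})$ [19]. Here $\lambda T=O(T^2\chi^{2-\alpha})=O(1)$. Summing over $u$ gives (A1).

We also use a standard consequence of averaging over Pauli operators. Taking the normalized partial trace of an operator over a set of sites changes it by at most the sum, over those sites, of its largest commutator with a Pauli operator. It follows that (A1) extends to operators on several sites, with a sum over their support.

*(2) Effective coupling of two distant spins.* Suppose that $\|U(T)-e^{i\varphi}W\|\le\varepsilon$, and put $O_i=WX_iW^\dagger$. Then $\|O_i(T)-X_i\|\le2\varepsilon$, so

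$$\|[O_i(T),X_j]\|\le4\varepsilon\qquad(i\ne j).\tag{A2}$$

Take sites $i_a=aR$ for $a=1,\dots,m$, and intervals $A_a=[i_a-\ell,i_a+\ell]$, where $4b\le\ell\le R/10$. Define

$$Q_a=\sum_{k\in A_a}Z_k,\qquad f_a(t)=[Q_a(t),X_{i_a}].$$

By (A1), $\|f_a\|\le P$. We claim that, for $i=i_a$, $j=i_{a'}$ and $D=|i-j|\ge R$,

$$\Big\|[O_i(T),X_j]-iJ_D\int_0^Tf_af_{a'}\,dt\Big\|\le P|J_D|\Big(\ell^{2-\alpha}+\frac\ell R+\ell\varepsilon\Big).\tag{A3}$$

Let $U_A(T,t)$ be the propagator of the terms inside $A=A_a$, and let $V_A$ be the sum of the terms joining $A$ to its complement. Put

$$\tilde O(t)=U_A(T,t)^\dagger O_iU_A(T,t),\qquad\Theta(t)=U(t)^\dagger\tilde O(t)U(t).$$

Then $\Theta(T)=O_i(T)$, the operator $\Theta(0)$ is supported in $A$, and

$$\dot\Theta=iU^\dagger[V_A,\tilde O]U.$$

The Ising part of $[V_A,\tilde O]$ is $\sum_{k\in A,\,l\notin A}J_{|k-l|}G_kZ_l$, where $G_k=[Z_k,\tilde O]$. By (A1),

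$$\|G_k\|\le P(1+|k-i|)^{-\alpha},\qquad\sum_{k\in A,\,l\notin A}|J_{|k-l|}|\,\|G_k\|\le P\ell^{1-\alpha}.\tag{A4}$$

The two exchange terms at the ends of $A$ contribute at most $P\ell^{-\alpha}$. Hence

$$\|\Theta(t)-X_i\|\le P\ell^{1-\alpha}+2\varepsilon.\tag{A5}$$

Now use $[O_i(T),X_j]=\int_0^T[\dot\Theta,X_j]\,dt$. An operator of norm one supported on $A$ and its two neighboring sites has, after evolution, a commutator with $X_j$ of norm at most $P\ell D^{-\alpha}$. The exchange terms, and the terms in which the commutator falls on $G_k$, therefore total at most $P\ell^{2-\alpha}D^{-\alpha}$. What remains is

$$i\int_0^T\sum_{k\in A,\,l\notin A}J_{|k-l|}\,U^\dagger G_kU\,[Z_l(t),X_j]\,dt .$$

We divide the sum over $l$ into three parts.

- For $|l-j|\ge D/2$, (A1) and (A4) bound the contribution by $P\ell^{1-\alpha}D^{-\alpha}$.
- For $\ell<|l-j|<D/2$, we have $|k-l|\ge D/4$. Summing (A1) over $l$ gives the same bound.
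- For $l\in A_{a'}$, we have $J_{|k-l|}=J_D[1+O(\ell/R)]$. Replacing this coupling by $J_D$ costs $P|J_D|\ell/R$ and leaves $iJ_D\int[Q_a(t),\Theta(t)]f_{a'}(t)\,dt$.

By (A5), replacing $\Theta$ by $X_i$ in the last expression costs $P|J_D|(\ell^{2-\alpha}+\ell\varepsilon)$. This proves (A3).

*(3) The effective couplings cannot all be small.* Let $\hat f_a$ be the normalized partial trace of $f_a$ over the sites farther than $R/3$ from $i_a$. By (A1),

$$\|\hat f_a-f_a\|\le P\ell R^{1-\alpha}\le P\ell/R,$$

so (A3) also holds with $\hat f$ in place of $f$. The $\hat f_a$ are anti-Hermitian and have disjoint supports.

At $t=0$ we have $f_a=2iY_{i_a}$. The operator $[H,Q_a]$ is a sum of bounded one-site terms and two boundary terms. Applying (A1) with $T=1$ bounds $\|\dot f_a\|$ by a constant for $t\le1$. There is thus a constant $t_1\in(0,1]$ such that

$$\|\hat f_a(t)-2iY_{i_a}\|\le1/2\qquad(t\le t_1).$$

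Let $\operatorname{tr}$ be the normalized trace, and put $\Gamma_a(t,t')=\operatorname{tr}\big[\hat f_a(t)^\dagger\hat f_a(t')\big]$. This kernel is real and bounded by $P$. It is at least $1$ on $[0,t_1]^2$. With $\|A\|_2^2=\operatorname{tr}A^\dagger A$, disjointness of the supports gives

$$\sum_{a\ne a'}\Big\|\int_0^T\hat f_a\hat f_{a'}\,dt\Big\|_2^2=\iint\Big[\Big(\sum_a\Gamma_a\Big)^2-\sum_a\Gamma_a^2\Big]dt\,dt'\ge m^2t_1^2-mP .$$

Fix one $P$ that is valid in all these estimates, and take $m=\lceil2P/t_1^2\rceil$. Some pair $a\ne a'$ then satisfies

$$\Big\|\int_0^T\hat f_a\hat f_{a'}\,dt\Big\|\ge t_1/2.$$

*(4) Choice of scales.* Since $\alpha>2$, we can choose $\ell$ and then $R$, both polynomial in $bT$, so that $P(\ell^{2-\alpha}+\ell/R)\le t_1/8$. The construction fits in the chain if $N\ge(m+1)R$.

Either $P\ell\varepsilon>t_1/8$, or (A2) and (A3) give

$$4\varepsilon\ge|J|(mR)^{-\alpha}\,t_1/4 .$$

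In both cases (2) follows. ∎

## Appendix B: Pulses insensitive to the Ising field

We prove Lemma 3. The ingredients are known: ensemble control [20], nested nine-pulse inversions [21], and recursions of fixed-point type [22]. We give the details needed for bounded fields and arbitrary rotation angles.

Put $F(t)=e^{-ihtZ}$ and $t_0=\pi/2\Lambda$. During a wait of length $t_0$, the field $B^z$ can add any rotation $e^{-i\vartheta Z}$. All estimates are uniform in $|h|\le\Lambda$, and we ignore phases independent of $h$.

*(1) Fixed accuracy.* Starting with $B^z=2\Lambda$, slowly raise $B^x$ to $\Omega$, sweep $B^z$ to $-2\Lambda$, and lower $B^x$ to zero. The gap is always at least $2\min(\Lambda,\Omega)$. By the adiabatic theorem, a slow enough sweep approximates $I=-iXe^{-i\phi(h)Z}$, for some function $\phi$, to any fixed accuracy.

Since $IF(t)I=-F(t)^{-1}$, free evolution can be reversed to any fixed accuracy. Moreover,

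$$\big[e^{-i(hZ+\Omega X)t/u}F(t/u)^{-1}\big]^u\to e^{-i\Omega tX}\qquad(u\to\infty).$$

Every $X$ rotation is therefore available to any fixed accuracy, in a time independent of $K$.

*(2) An accurate flip.* The Hamiltonian is real, so running a pulse backwards transposes its propagator. Take $V\approx e^{-i\pi X/4}$ from step (1). Then $U=V^{\mathsf T}V$ is a symmetric element of $SU(2)$:

$$U=\begin{pmatrix}a&-i\beta\\-i\beta&a^*\end{pmatrix},\qquad\beta\in\mathbb R .$$

We may arrange that $|a|\le1/32$. The padded pulse $\tilde U=F(t_0/2)UF(t_0/2)$ has the same form, with a diagonal entry $\tilde a$ of the same modulus.

Form $U'$ from nine copies of $\tilde U$, inserting rotations $e^{-i\vartheta_gZ}$ in the eight gaps. The angles are

$$0,\quad\gamma,\quad\gamma-\tfrac\pi2,\quad\tfrac{\gamma-\pi}2,\quad\tfrac{\gamma-\pi}2,\quad\gamma-\tfrac\pi2,\quad\gamma,\quad0,\qquad\cos\gamma=-\tfrac14 .$$

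These rotations are applied during the padding. The product is a palindrome of symmetric matrices, so $U'$ is symmetric.

Its upper diagonal entry $a'$ is a sum of $256$ terms, each containing an odd number of diagonal entries of $\tilde U$. Consider the term whose only diagonal entry comes from copy $k$. It equals $\beta^8e^{-i\chi_k}$ times $\tilde a$ for odd $k$, and times $\tilde a^*$ for even $k$, where $\chi_k=2\sum_{g<k}(-1)^g\vartheta_g$. Explicitly,

$$(\chi_1,\dots,\chi_9)=(0,\,0,\,2\gamma,\,\pi,\,\gamma,\,\pi,\,2\gamma,\,0,\,0).$$

The even terms cancel in pairs. The odd terms cancel because

$$2+2e^{-2i\gamma}+e^{-i\gamma}=e^{-i\gamma}(4\cos\gamma+1)=0.$$

Hence $16|a'|\le(16|a|)^3$. After $u$ iterations, $16|a|\le2^{-3^u}$ and the duration is $O(9^u)$. By continuity, the sign of $\beta$ does not depend on $h$. We obtain $X$ with error $2^{-K}$ in time $O(K^2)$.

*(3) Other angles.* For the moment, treat $X$ as exact. Since $XF(t)X=F(t)^{-1}$, pure $Z$ rotations are available. So is the inverse of any pulse: run it backwards with $B^x$ negated, and conjugate by $X$.

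By step (1), we can choose $V$ with $VZV^{-1}=\mathbf n\cdot\boldsymbol\sigma$, where $\mathbf n$ is as close to the $x$ axis as any fixed tolerance requires. Put $\xi=n_y+in_z$.

The operator $\mathcal R(\phi)=Ve^{-i\phi Z/2}V^{-1}$ rotates by $\phi$ about $\mathbf n$. The operator $X\mathcal R(\phi)X$ rotates by $\phi$ about the axis with transverse coordinate $-\xi$. Define

$$V'=\mathcal R(\phi_2)\,X\mathcal R(\phi_1)X\,V .$$

To first order, the first rotation sends $\xi$ to $-\xi+2e^{i\phi_1}\xi$. After the second rotation,

$$\xi'=\big[1+2e^{i\phi_2}(e^{i\phi_1}-1)\big]\xi+O(|\xi|^2).$$

Take $\sin(\phi_1/2)=1/4$, so that $|2(e^{i\phi_1}-1)|=1$, and choose $\phi_2$ to make the bracket vanish.

Each iteration squares the error, up to a constant factor, and uses five copies of $V^{\pm1}$. After $\log_2K+O(1)$ iterations, $Ve^{-i\theta Z}V^{-1}$ is within $2^{-K-1}$ of $e^{-i\theta X}$.

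This sequence contains $O(K^{\log_25})\le O(K^3)$ fixed pulses, $Z$ rotations and flips. Realize each flip by step (2), with error a small constant times $2^{-K}K^{-3}$. The total error is then at most $2^{-K}$, and the total duration is $O(K^5)$. ∎

## References

[1] X. Zhou, Z.-W. Zhou, G.-C. Guo and M. J. Feldman, Phys. Rev. Lett. **89**, 197903 (2002).

[2] S. C. Benjamin and S. Bose, Phys. Rev. Lett. **90**, 247901 (2003).

[3] Y. Hu, Z.-W. Zhou and G.-C. Guo, arXiv:quant-ph/0605175.

[4] D. W. Leung, I. L. Chuang, F. Yamaguchi and Y. Yamamoto, Phys. Rev. A **61**, 042310 (2000).

[5] A. F. Brown and D. A. Lidar, arXiv:2609.30175.

[6] A. D. Bookatz, M. Roetteler and P. Wocjan, IEEE Trans. Inf. Theory **62**, 2881 (2016).

[7] L. Kim and M. Marvian, arXiv:2603.15502.

[8] F. Riera-Sàbat, P. Sekatski and W. Dür, arXiv:2207.08900. For approximate protection from distant sources, see A. Hamann, P. Sekatski and W. Dür, arXiv:2106.13828.

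[9] M. Werner, arXiv:2607.01227.

[10] D. Aharonov, A. Kitaev and J. Preskill, Phys. Rev. Lett. **96**, 050504 (2006).

[11] D. Janzing, P. Wocjan and T. Beth, Phys. Rev. A **66**, 042311 (2002).

[12] J. Zeng and X.-H. Deng, arXiv:2510.07183.

[13] L. Greengard and V. Rokhlin, J. Comput. Phys. **73**, 325 (1987).

[14] R. M. Roth, P. H. Siegel and A. Vardy, IEEE Trans. Inf. Theory **40**, 1826 (1994).

[15] D. E. Knuth, IEEE Trans. Inf. Theory **32**, 51 (1986); N. Alon, E. E. Bergmann, D. Coppersmith and A. M. Odlyzko, *ibid.* **34**, 128 (1988).

[16] T. Tao and V. Vu, *Additive Combinatorics* (Cambridge University Press, 2006).

[17] N. Alon, L. Babai and A. Itai, J. Algorithms **7**, 567 (1986).

[18] M. Foss-Feig, Z.-X. Gong, C. W. Clark and A. V. Gorshkov, Phys. Rev. Lett. **114**, 157201 (2015).

[19] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006). For time-dependent interactions, see B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

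[20] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[21] S. Odedra, M. J. Thrippleton and S. Wimperis, J. Magn. Reson. **225**, 81 (2012); J. A. Jones, arXiv:1307.3114.

[22] L. K. Grover, Phys. Rev. Lett. **95**, 150501 (2005).
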